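\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\sE{\mathsf{E}}
\def\sP{\mathsf{P}}
\def\one{\mathbf{1}}

\begin{document}
\title[Oblique derivative problems in convex polytopes]{Neumann and oblique derivative problems for parabolic equations in simple convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-divergence form parabolic equations in simple convex polytopes of any dimension, with a constant oblique direction on each face and reflection matrices of positive determinant. Let $k\ge2$ be the largest number of faces through a point. For $p\ne2$, we prove that the $W^{1,2}_p$-estimate holds for all constant coefficients if and only if $p\ge k$ and the reflection matrices are $M$-matrices. Under these two conditions we obtain unique solvability for coefficients with small mean oscillations, including the case $p=k=2$. For the Neumann problem the second condition means that no dihedral angle is obtuse, and the coefficients may be merely measurable in time. We also answer in the negative a question of Dong and Kim.
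\end{abstract}

\maketitle

\section{Introduction}

We study $L_p$-estimates of second derivatives for non-divergence form parabolic equations in convex polytopes, when a directional derivative of the solution is required to vanish on each face. The most familiar example is the Neumann problem. Problems of this kind are the Kolmogorov equations of reflected diffusions, and in an orthant they describe heavy traffic limits of queueing networks \cite{HR81}.

In the whole space, the $W^{1,2}_p$-theory is available for all $p\in(1,\infty)$ if the leading coefficients are measurable in time and have small mean oscillations in space; see Krylov \cite{Kr07,Kr08}. Near edges and vertices the classical theory reduces the question to locating the spectra of certain operator pencils \cite{Gr85,MR10}. For oblique derivative conditions these spectra are explicit in plane angles \cite{Gr85,VW85}, but not in higher dimensions. Kozlov and Nazarov \cite{KN15} treated time measurable coefficients in wedges with a $C^{1,1}$ base, with the same oblique direction on the whole boundary. Dong and Li \cite{DL18} treated domains with a small Lipschitz constant. Recently Edelen and Li \cite{EL26} developed a $C^2$-theory for the Neumann problem in non-obtuse Riemannian polyhedra, where the boundary direction is tied to the operator. For reflected Brownian motion in an orthant, first derivatives with respect to the initial point are well understood \cite{LR19}, and Lu and Zhu \cite{LZ26} used them to characterize stationary distributions. Higher derivatives are needed, for instance, in Stein's method \cite{BS24}.

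Our starting point is the paper of Dong and Kim \cite{DK13}, which continues \cite{Do13}. For coefficients measurable in time and in one spatial variable, they solved the Dirichlet problem in $(0,\infty)^k\times\bR^{d-k}$ for $p\in(1,2]$, and the Neumann problem in a half space for $p\in[2,\infty)$. For $p=2$ they allowed the Neumann condition on one face, and asked whether it can be imposed on two or more faces.

In this paper we determine which oblique derivative problems in polytopes have a $W^{1,2}_p$-theory for all operators. Let $k$ be the largest number of faces through a point. If the reflection matrices are $M$-matrices, which is the class of Harrison and Reiman \cite{HR81}, we prove the estimate and solvability for every $p\ge k$ (Theorem \ref{thm1}). No relation between the operator and the boundary directions is assumed, and there is no restriction on the dimension or on the ellipticity constant. For $p\ne2$ both conditions are necessary (Theorem \ref{thm2}). This settles the Neumann problem with time measurable coefficients in all convex polytopes when $p\neq 2$ (Corollary \ref{cor1}). In a cube of $\bR^d$, $d\ge2$, the estimate holds for all operators exactly when $p\ge d$. In particular, the $L_2$-estimate fails in a three-dimensional cube for some constant coefficients, and the question in \cite{DK13} has a negative answer (Corollary \ref{cor2}).

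The proofs use neither operator pencils nor a divergence structure. For an $M$-matrix, the amount of pushing that keeps a path inside the orthant is a convex function of the path. This is immediate from the construction in \cite{HR81}. Our main observation is that it gives a sign to the only singular term in the second differences of the reflected flow, so that this term can be estimated by testing with a single function. Together with a decomposition over dyadic time scales, this yields a $C^{1,1}$-estimate up to all edges and vertices (Theorem \ref{thmC11}). The threshold $p=k$ comes from the integrability of the transition density, which we obtain by time reversal and induction on the number of faces. We then compare with the solution in the whole space, in the spirit of \cite{KN15}, and treat variable coefficients by the method of Caffarelli and Peral \cite{CP98}.

The results are stated in Section \ref{sec2}. Section \ref{sec3}, the core of the paper, deals with coefficients independent of $x$ in a wedge. We prove Theorem \ref{thm1} in Section \ref{sec4}, and Theorem \ref{thm2} and the corollaries in Section \ref{sec5}.

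\section{Main results}\label{sec2}

We begin with notation. Let
$$
\Omega=\{x\in\bR^d:\ \nu_i\cdot x>c_i,\ i=1,\dots,m\}
$$
be a nonempty convex polytope, possibly unbounded, where no inequality is redundant. Its faces are $\Gamma_i=\overline\Omega\cap\{\nu_i\cdot x=c_i\}$. A set $I\subset\{1,\dots,m\}$ is called \emph{active} if the faces $\Gamma_i$, $i\in I$, have a common point, and $k$ is the largest size of an active set. We fix vectors $\gamma_i$ with $\nu_i\cdot\gamma_i=1$ and consider the boundary condition
\begin{equation}\label{bc}
\gamma_i\cdot Du=0\quad\text{on }\Gamma_i,\quad i=1,\dots,m.
\end{equation}
The Neumann problem is the case $|\nu_i|=1$, $\gamma_i=\nu_i$. The \emph{reflection matrices} are $R_I=(\nu_i\cdot\gamma_j)_{i,j\in I}$. We assume that
\begin{equation}\label{P}
\det R_I>0\quad\text{for every active }I.
\end{equation}
Then the $\nu_i$, $i\in I$, are linearly independent, that is, $\Omega$ is simple. For the Neumann problem, \eqref{P} is equivalent to simplicity. Note that $k=d$ if $\Omega$ is bounded. The decisive condition is
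\begin{equation}\label{M}
\nu_i\cdot\gamma_j\le0\quad\text{whenever }i\ne j\text{ and }\Gamma_i\cap\Gamma_j\neq\emptyset.
\end{equation}
Conditions \eqref{P} and \eqref{M} say that each $R_I$ is a nonsingular $M$-matrix. We say that the problem is \emph{symmetric} if all $R_I$ are symmetric. The Neumann problem is symmetric.

Let $Lu=a^{ij}D_{ij}u+b^iD_iu+cu$. The coefficients are measurable functions on $\bR^{d+1}$ with $|b|+|c|\le K$, and $a=(a^{ij})$ is a symmetric matrix satisfying
\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2,\quad\xi\in\bR^d.
\end{equation}
The average of $f$ over $Q$ is denoted by $(f)_Q$.

\begin{assumption}[$\theta$]\label{as}
There is $r_0\in(0,1]$ such that for each cylinder $Q=(t_0-r^2,t_0+r^2)\times B_r(x_0)$ with $r\le r_0$ we have $(|a-\bar a|)_Q\le\theta$ for some $\bar a$ satisfying \eqref{ell}. Here $\bar a$ is a constant matrix or, if the problem is symmetric, any measurable function of $t$.
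\end{assumption}

For $T\in(-\infty,\infty]$ let $\bR_T=(-\infty,T)$. We write $\cW_p(\bR_T\times\Omega)$ for the space of functions with $u,Du,D^2u,u_t\in L_p(\bR_T\times\Omega)$ which satisfy \eqref{bc} in the sense of traces. By $\|\cdot\|_p$ we mean the $L_p$ norm over the domain under consideration.

\begin{theorem}[Solvability]\label{thm1}
Assume \eqref{P} and \eqref{M}. There is $p_0=p_0(\delta,\Omega,\gamma)$, with $p_0=1$ if $k=1$ and $1<p_0<k$ if $k\ge2$, such that the following holds for every $p\in(p_0,\infty)$. There are positive constants $\theta$ and $N$, depending only on $\delta$, $p$, $\Omega$, and $\gamma$, and $\lambda_0$, depending also on $K$ and $r_0$, such that under Assumption \ref{as} we have
\begin{equation}\label{est}
\lambda\|u\|_p+\lambda^{1/2}\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|-u_t+Lu-\lambda u\|_p
\end{equation}
for all $\lambda\ge\lambda_0$, $T\in(-\infty,\infty]$, and $u\in\cW_p(\bR_T\times\Omega)$. Moreover, for such $\lambda$ and $T$ and any $f\in L_p(\bR_T\times\Omega)$, the equation $-u_t+Lu-\lambda u=f$ has a unique solution in $\cW_p(\bR_T\times\Omega)$.
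\end{theorem}

We say that \emph{the $W^{1,2}_p$-estimate holds for $a$} if \eqref{est} is true with $b=0$, $c=0$, $T=\infty$, and some $N$ and $\lambda_0$, which may depend on $a$ in any way.

\begin{theorem}[Necessity]\label{thm2}
Let $k\ge2$ and $p\in(1,\infty)$, and assume \eqref{P}. Suppose that the $W^{1,2}_p$-estimate holds for every constant positive definite matrix $a$.

(i) If $p\ne2$, then $p>2$ and \eqref{M} holds.

(ii) If \eqref{M} holds, then $p\ge k$.
\end{theorem}

Thus for $p\neq2$ the estimate holds for all constant coefficients if and only if \eqref{M} holds and $p\ge k$. In the next result $\Omega$ is not assumed to be simple.

\begin{corollary}[The Neumann problem]\label{cor1}
Let $\Omega$ be a convex polytope, let $k\ge2$ be the largest codimension of its faces, and let $p\in(1,\infty)$, $p\ne2$. The $W^{1,2}_p$-estimate for the Neumann problem holds for all uniformly elliptic measurable $a=a(t)$ if and only if no dihedral angle of $\Omega$ is obtuse and $p\ge k$. If no dihedral angle is obtuse, this is also true for $p=2$.
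\end{corollary}

The case $p=2$ of the following corollary answers the question raised after \cite[Theorem 3.1]{DK13}.

\begin{corollary}\label{cor2}
Let $2\le k<d$ and $1<p<3$. In $(0,\infty)^k\times\bR^{d-k}$ impose the Neumann condition on $\{x_1=0\}$ and $\{x_2=0\}$, and the Dirichlet or Neumann condition on each other face. Then the $W^{1,2}_p$-estimate fails for some uniformly elliptic $a=a(x_d)$, which is constant in each half space $\{\pm x_d>0\}$ and has constant $a^{dd}$.
\end{corollary}

\begin{remark}
We do not decide the case $p=2$ when \eqref{M} fails. We also do not know whether symmetry is needed for coefficients that are merely measurable in time.
\end{remark}

\section{Equations in a wedge}\label{sec3}

Assume \eqref{P}, and let $I$ be an active set. In this section $k$ denotes its size, which may be zero. We complete the functions $\nu_i\cdot x-c_i$, $i\in I$, to an affine coordinate system by linear functions which vanish on the vectors $\gamma_i$, $i\in I$. Writing $x=(x',x'')\in\bR^k\times\bR^{d-k}$ and $R=R_I$, we arrive at the model
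\begin{equation}\label{model}
\Xi=\{x:\ x_1,\dots,x_k>0\},\quad\Gamma_j=\overline\Xi\cap\{x_j=0\},\quad\gamma_j=(Re_j,0).
\end{equation}
Now assume \eqref{M} as well. Then $R=\mathrm{Id}-A$, where $A$ has nonnegative entries, zero diagonal, and spectral radius less than one \cite[Chapter 6]{BP79}. Hence $R^{-1}$ has nonnegative entries. Let $\one=(1,\dots,1)$ and $z=R^{-1}\one$. Since $z_j\ge1$ and $Az=z-\one$, the matrix $A$ is a strict contraction for the norm $\max_j|y_j|/z_j$.

Throughout the section $a=a(t)$ is measurable and satisfies \eqref{ell}. Constants $N$ depend only on $d$, $\delta$, $R$, and the exponents involved. We reverse time, so that the operator is $\partial_t+a^{ij}D_{ij}$. We set $\Xi_r(x)=\Xi\cap B_r(x)$.

\subsection{Auxiliary results}
Let $\omega:[s,\infty)\to\bR^d$ be continuous with $\omega(s)\in\overline\Xi$. By \cite{HR81}, there is a unique continuous nondecreasing $\Lambda=(\Lambda_1,\dots,\Lambda_k)$ with $\Lambda(s)=0$ such that $Z=\omega+\sum_j\Lambda_j\gamma_j$ stays in $\overline\Xi$ and $\Lambda_j$ increases only when $Z_j=0$. It is the fixed point of the contraction given by
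\begin{equation}\label{fix}
\Lambda_j(t)=\max_{s\le r\le t}\big((A\Lambda)_j(r)-\omega_j(r)\big)_+ .
\end{equation}
Hence $\Lambda$ is a Lipschitz function of $\omega$ in the uniform norm. Since $A$ has nonnegative entries, each iterate of \eqref{fix} starting from zero is convex in $\omega$. Therefore
\begin{equation}\label{convex}
\omega\mapsto\Lambda_j(t)\quad\text{is convex}.
\end{equation}

Let $W$ be a two-sided Wiener process and $dX=\sqrt{2a(t)}\,dW$. We denote by $Z^{s,x}$ and $\Lambda^{s,x}$ the processes corresponding to $\omega=x+X-X(s)$, and often omit the superscripts. Then $Z$ is a strong Markov process, and
\begin{equation}\label{lip}
|Z^{s,x}(t)-Z^{s,y}(t)|\le N|x-y|,
\end{equation}
\begin{equation}\label{move}
|Z^{s,x}(t)-x|+|\Lambda^{s,x}(t)|\le NX^*(s,t),\qquad
\sP(X^*(s,t)\ge r)\le Ne^{-r^2/(N(t-s))},
\end{equation}
where $X^*(s,t)=\max_{[s,t]}|X-X(s)|$. Set $P_{s,t}\phi(x)=\sE\phi(Z^{s,x}(t))$. Inside $\Xi$ the process $Z$ moves as $X$. So for Lipschitz $\phi$ the continuous function $v(s,x)=P_{s,t}\phi(x)$ solves $v_s+a^{ij}D_{ij}v=0$ in $(-\infty,t)\times\Xi$. We recall that solutions of this equation are smooth in $x$, locally Lipschitz in $s$, and satisfy
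\begin{equation}\label{int}
|D^2v(s,x)|\le Nr^{-2}\sup_{[s,s+r^2]\times B_r(x)}|v| .
\end{equation}

We need a mollification which produces the boundary condition.

\begin{lemma}\label{lemJ}
There are positive linear operators $J_\varepsilon:L_{1,\mathrm{loc}}(\overline\Xi)\to C^\infty(\overline\Xi)$, $\varepsilon>0$, and a constant $N_0$ such that $J_\varepsilon1=1$, $J_\varepsilon\phi$ satisfies \eqref{bc}, and
\begin{equation}\label{J1}
|D^nJ_\varepsilon\phi(x)|\le N(n)\varepsilon^{-n}(|\phi|)_{\Xi_{N_0\varepsilon}(x)},\quad n\ge0.
\end{equation}
For Lipschitz $\phi$,
\begin{equation}\label{J2}
\varepsilon^{-1}\|J_\varepsilon\phi-\phi\|_\infty+\|DJ_\varepsilon\phi\|_\infty+\varepsilon\|D^2J_\varepsilon\phi\|_\infty\le N\|D\phi\|_\infty .
\end{equation}
Moreover, $C_0^\infty(\bR\times\overline\Xi)\cap\cW_p(\bR\times\Xi)$ is dense in $\cW_p(\bR\times\Xi)$ for $1<p<\infty$.
\end{lemma}

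\begin{proof}
We construct $J=J_1$ and obtain $J_\varepsilon$ by dilation. For $x\in\bR^d$ let $\vartheta(x)\in\bR^k$ be the unique solution of
$$
\vartheta_j=\big((A\vartheta)_j+3-x_j\big)_+,\quad j=1,\dots,k,
$$
and let $\pi(x)=x+\sum_j\vartheta_j(x)\gamma_j$. The map $\pi$ is Lipschitz, $\pi_j\ge3$ for $j\le k$, and $\pi(x)=x$ if $x_1,\dots,x_k\ge3$. If $x_1,\dots,x_k\ge-1$, then $R\vartheta\le4\one$. Hence $0\le\vartheta\le4z$, and $\vartheta_j(x)=0$ when $x_j\ge4z_j$. If $x_j<3$, then $\vartheta_j(x)>0$, and substitution shows that $\vartheta(x+h\gamma_j)=\vartheta(x)-he_j$ for small $|h|$. Thus $\gamma_j\cdot D\pi=0$ in $\{x_j<3\}$. Take an even mollifier $\zeta\ge0$ supported in $B_1$ and set
$$
J\phi=\zeta*\big((\zeta*\phi)\circ\pi\big).
$$
Then \eqref{bc} and \eqref{J1} hold, and \eqref{J2} follows by subtracting constants from $\phi$.

Next let $u\in W^2_p(\Xi)$ satisfy \eqref{bc}. Fix $x$ and consider the indices $j\le k$ with $x_j\le4z_j+1$. If $N_0$ is large, $B_{N_0}(x)$ contains a unit piece of each of these faces. By the Poincar\'e and trace inequalities and the independence of the $\gamma_j$, there is an affine function $\ell$ with $\gamma_j\cdot D\ell=0$ for these $j$ and
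$$
(|u-\ell|)_{\Xi_{N_0}(x)}\le N(|D^2u|)_{\Xi_{N_0}(x)}.
$$
Since $J\ell=\ell$ near $x$, we get from \eqref{J1}, after dilation,
$$
|D^2J_\varepsilon u(x)|\le N(|D^2u|)_{\Xi_{N_0\varepsilon}(x)}.
$$
At distance greater than $4\varepsilon$ from $\partial\Xi$, $J_\varepsilon$ is an ordinary mollification. It follows that $J_\varepsilon u\to u$ in $W^2_p$. In the same way $J_\varepsilon g\to g$ in $L_p$ for $g\in L_p$. Since $J_\varepsilon$ commutes with $\partial_t$, we have $J_\varepsilon u\to u$ in $\cW_p$ for $u\in\cW_p$. It remains to mollify in $t$ and to multiply by cut-off functions satisfying \eqref{bc}. These are obtained by applying $J_\varepsilon$ to indicator functions.
\end{proof}

All cut-off functions in this section and the next are of this kind, multiplied if necessary by a function of $t$.

\subsection{Estimates of transition densities}

\begin{lemma}\label{lemV}
Let $k\ge1$. There is $\kappa$, with $\kappa=1$ if $k=1$ and $\kappa\in(1,2)$ if $k\ge2$, such that for $0<\mu<\kappa$ and $r>0$,
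$$
\sP\big(|Z'(t)|\le r\big)\le N\big(r/\sqrt{t-s}\big)^\mu
$$
uniformly in the starting point $(s,x)$. The number $\kappa$ depends only on $R$ and the ellipticity constant of $(a^{ij})_{i,j\le k}$.
\end{lemma}

\begin{proof}
Let $s=0$ and $t=1$. The process $Y(h)=R^{-1}(X'(1)-X'(1-h))$, $h\ge0$, is a continuous Gaussian martingale with uniformly elliptic covariance rate. For $h\le1$ we have, componentwise,
$$
R^{-1}Z'(1)=R^{-1}Z'(1-h)+Y(h)+\Lambda(1)-\Lambda(1-h)\ge Y(h).
$$
Let $V$ consist of the first $\min\{k,2\}$ components of $2\|R^{-1}\|r\one-Y$, and let $\sigma$ be its exit time from the open positive quadrant or half line. If $|Z'(1)|\le r$, then $\sigma>1$.

For $k=1$ set $\psi(v)=v$. For $k\ge2$ set $\psi=\psi_0^\kappa$, where $\psi_0(v)=2v_1+2v_2-|v|$. In the quadrant, $|v|\le\psi_0\le2|v|$, $D\psi_0$ is bounded, and $D^2\psi_0\le0$ has trace $-1/|v|$. Hence, if $\kappa>1$ is close to one, $\psi$ is a supersolution for the generator of $V$. In both cases $\psi(V(h\wedge\sigma))$ is a nonnegative supermartingale, and so
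$$
\sP\Big(\sup_{h\le\sigma}|V(h)|\ge r'\Big)\le N(r/r')^\kappa,\quad r'>0.
$$
By the Burkholder--Davis--Gundy inequality,
$$
\sE\sigma^{\mu/2}\le N\sE\sup_{h\le\sigma}|V(h)-V(0)|^\mu\le Nr^\mu.
$$
Chebyshev's inequality completes the proof.
\end{proof}

For $k\ge2$ we take $\kappa$ so close to one that it also serves for all principal submatrices of $R$ of size at least two, and set $p_0=k/\kappa\in(1,k)$. For $k\le1$ we set $p_0=1$.

\begin{proposition}\label{propD}
Let $q\in(p_0,\infty)$. For any Borel function $f$ and any event $F$,
\begin{equation}\label{dens}
\sE\big[|f(Z^{s,x}(t))|1_F\big]\le N(t-s)^{-d/(2q)}\|f\|_q\,\sP(F)^{1/N}.
\end{equation}
In particular, $Z^{s,x}(t)\in\Xi$ almost surely for $t>s$.
\end{proposition}

\begin{proof}
By H\"older's inequality, \eqref{dens} follows from the same estimate without $F$ and with a smaller exponent in $(p_0,q)$. So we omit $F$. We may assume that $s=0$, $t=1$, and $f$ is bounded and nonnegative. We use induction on $k$. For $k=0$ the law is Gaussian.

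Let $k\ge1$. Given the path of $X'$, the vector $X''(1)-X''(0)$ is Gaussian with covariance at least $2\delta\,\mathrm{Id}$. Since $Z'$ is a function of $X'$,
$$
\sE f(Z(1))\le N\sE\|f(Z'(1),\cdot)\|_{L_q(\bR^{d-k})}.
$$
Thus we may assume that $d=k$.

Let $y\in\overline\Xi\setminus\{0\}$ and $r=\min\{|y|,1\}/(4\sqrt k)$. We claim that, if $f$ vanishes outside $B_r(y)$, then
\begin{equation}\label{claim}
\sE f(Z(1))\le Nr^{-k/q}\|f\|_q\,\sP(|Z(1)-y|\le3r).
\end{equation}
By \eqref{move}, there is $h=r^2/N<1$ such that, from any starting point, the probability that $Z$ moves a distance $r$ within time $h$ is at most $1/2$. Let $\Sigma$ be the set of $(t,x)\in[1-h,1]\times\overline\Xi$ such that either $|x-y|=2r$, or $t=1-h$ and $|x-y|\le2r$. Set $S=\sup_\Sigma P_{t,1}f(x)$.

Some coordinate $y_j$ is at least $4r$. Let $\tilde Z$ be the reflected process obtained by removing the face $\Gamma_j$. After a linear change of $x_j$ it is of the form \eqref{model} with $k-1$ faces, so \eqref{dens} holds for it. Start both processes at $(t,x)\in\Sigma$. They coincide until they leave $B_{3r}(y)$. This happens before time $1$ with probability at most $1/2$, and then $Z$ has to pass through $\Sigma$ again to reach $B_r(y)$. By the strong Markov property,
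$$
P_{t,1}f(x)\le\sE f(\tilde Z^{t,x}(1))+S/2\le Nr^{-k/q}\|f\|_q+S/2 .
$$
In the last step we used \eqref{dens} for $\tilde Z$; if $|x-y|=2r$, we took $F=\{|\tilde Z(1)-x|\ge r\}$ and used \eqref{move}. Hence $S\le Nr^{-k/q}\|f\|_q$. Now start $Z$ at time $0$, and let $\sigma$ be the first time after $1-h$ at which $|Z-y|\le2r$. Then
$$
\sE f(Z(1))\le S\,\sP(\sigma\le1)\le2S\,\sP(|Z(1)-y|\le3r),
$$
which proves \eqref{claim}.

Cover $\overline\Xi\setminus\{0\}$ by such balls, with bounded overlap of the tripled balls and with a bounded number of centers in each shell $2^{-n-1}<|y|\le2^{-n}$, $n\ge0$. By Lemma \ref{lemV}, $Z(1)\ne0$ almost surely. Choose $\mu\in(k/q,\kappa)$ and sum \eqref{claim} over the cover. The balls with $|y|>1$ contribute at most $N\|f\|_q$. By Lemma \ref{lemV}, the others contribute at most $N\|f\|_q\sum_{n\ge0}2^{n(k/q-\mu)}$. The proposition is proved.
\end{proof}

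\subsection{$C^{1,1}$-estimates}

\begin{lemma}\label{lemG}
Let $\phi$ be bounded and Lipschitz. Then
$$
\|DP_{s,t}\phi\|_\infty\le N\min\big\{\|D\phi\|_\infty,\ (t-s)^{-1/2}\|\phi\|_\infty\big\}.
$$
If, in addition, $\phi\in C^1(\Xi)$, then $|DP_{s,t}\phi|\le NP_{s,t}|D\phi|$ in $\Xi$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{lip}. So does the last assertion, because $Z(t)\in\Xi$ almost surely. For the remaining bound we use the argument of Bakry and \'Emery \cite{BE85}. Let $v(r,\cdot)=P_{r,t}\phi$. Then $v(r,Z^{s,x}(r))$ is a continuous martingale. By It\^o's formula, its quadratic variation grows at the rate $2a^{ij}D_ivD_jv$ while $Z\in\Xi$. Applying the last assertion to $v(r,\cdot)$, we get
$$
\|\phi\|_\infty^2\ge2\delta\int_s^tP_{s,r}|Dv(r,\cdot)|^2(x)\,dr\ge N^{-1}(t-s)|Dv(s,x)|^2.\qedhere
$$
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{SC}
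\text{either $R$ is symmetric or $a$ is constant.}
\end{equation}
We write $\Delta_h\psi(x)=\psi(x+h)+\psi(x-h)-2\psi(x)$. The next lemma is the key step.

\begin{lemma}\label{lemK}
Let $x\pm h\in\overline\Xi$. There is a function $\Theta\ge0$ on $(0,1)$, depending on $x$ and $h$, such that $\int_0^1\Theta\,dt\le N|h|^2$ and
$$
|\Delta_hP_{0,t}\psi(x)|\le\big(\|D\psi\|_\infty+\|D^2\psi\|_\infty\big)\Theta(t),\quad0<t<1,
$$
for every $\psi\in C^2(\overline\Xi)$ which has bounded derivatives and satisfies \eqref{bc}.
\end{lemma}

\begin{proof}
Let $Z=Z^{0,x}(t)$, $Z^\pm=Z^{0,x\pm h}(t)$, and
$$
m_j=\Lambda_j^{0,x+h}(t)+\Lambda_j^{0,x-h}(t)-2\Lambda_j^{0,x}(t).
$$
Then $Z^++Z^--2Z=\sum_jm_j\gamma_j$, and $m_j\ge0$ by \eqref{convex}. Taylor's formula at $Z$ and \eqref{lip} give
\begin{equation}\label{taylor}
\Big|\Delta_hP_{0,t}\psi(x)-\sum_j\sE\big[m_j\,\gamma_j\cdot D\psi(Z)\big]\Big|\le N\|D^2\psi\|_\infty|h|^2
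\end{equation}
for any $\psi$ with bounded second derivatives.

\emph{(i) $R$ is symmetric.} The function $g(y)=\frac12y'\cdot R^{-1}y'$ satisfies $\gamma_j\cdot Dg=y_j$. By It\^o's formula, $P_{0,t}g-g$ is independent of $x$. Thus \eqref{taylor} with $g$ in place of $\psi$ yields
$$
\sum_j\sE[m_jZ_j]\le N|h|^2.
$$
If $\psi$ satisfies \eqref{bc}, then $|\gamma_j\cdot D\psi(Z)|\le N\|D^2\psi\|_\infty Z_j$. Since $m_j\ge0$, the lemma follows from \eqref{taylor} with $\Theta=N|h|^2$.

\emph{(ii) $a$ is constant.} Let $U(t,y)=\sum_j\sE\Lambda_j^{0,y}(t)$. It is convex in $y$, and $0\le U\le N\sqrt t$. Moreover, $U=P_{0,t}\ell-\ell$ for the linear function $\ell(y)=\one\cdot R^{-1}y'$, so that $U_t=a^{ij}D_{ij}U$ in $(0,\infty)\times\Xi$. Hence $\bar U=\int_0^1U\,dt$ is convex and satisfies
$$
a^{ij}D_{ij}\bar U=U(1,\cdot)\le N
$$
in the sense of distributions. It follows that $0\le D^2\bar U\le N\,\mathrm{Id}$. Therefore
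$$
\int_0^1\sum_j\sE m_j\,dt=\Delta_h\bar U(x)\le N|h|^2.
$$
By \eqref{taylor} and $m_j\ge0$, we can take $\Theta=N|h|^2+N\sum_j\sE m_j$.
\end{proof}

\begin{theorem}\label{thmC11}
Assume \eqref{SC}. For any bounded Lipschitz $\phi$ and $s<t$, the function $P_{s,t}\phi$ belongs to $C^{1,1}(\overline\Xi)$, satisfies \eqref{bc}, and
\begin{equation}\label{C11}
\|D^2P_{s,t}\phi\|_\infty\le N\min\big\{(t-s)^{-1/2}\|D\phi\|_\infty,\ (t-s)^{-1}\|\phi\|_\infty\big\}.
\end{equation}
\end{theorem}

\begin{proof}
The second bound follows from the first and Lemma \ref{lemG}, by splitting $[s,t]$ in half. To prove the first, let $s=0$ and $t=1$. For $t_0\in(1/2,1)$ and a constant $\mu\in(0,1)$, set
$$
t_n=t_0-\tfrac14(1-2^{-n}),\qquad\varepsilon_n=\mu2^{-n/2},
$$
$$
\phi_0=P_{t_0,1}\phi,\qquad\psi_n=J_{\varepsilon_n}\phi_n,\qquad\phi_{n+1}=P_{t_{n+1},t_n}(\phi_n-\psi_n).
$$
By Lemma \ref{lemG} and \eqref{J2},
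$$
\|D\phi_{n+1}\|_\infty\le N2^{n/2}\|\phi_n-\psi_n\|_\infty\le N\mu\|D\phi_n\|_\infty .
$$
Fix $\mu$ so that $N\mu\le1/2$. Then $\|D\phi_n\|_\infty\le N2^{-n}\|D\phi\|_\infty$ and $\|\phi_n\|_\infty\to0$. Since $P_{0,t_n}\phi_n=P_{0,t_n}\psi_n+P_{0,t_{n+1}}\phi_{n+1}$, we obtain
$$
P_{0,1}\phi=\sum_{n\ge0}P_{0,t_n}\psi_n .
$$
Lemma \ref{lemK} and \eqref{J2} now give
$$
|\Delta_hP_{0,1}\phi(x)|\le N\|D\phi\|_\infty\sum_{n\ge0}2^{-n/2}\Theta(t_n).
$$
The left-hand side does not depend on $t_0$. Averaging over $t_0$, we bound it by $N\|D\phi\|_\infty|h|^2$, which proves \eqref{C11}.

To verify \eqref{bc}, let $x$ lie on $\Gamma_j$ and on no other face. For almost every path there is $t_1\in(s,t)$ such that $Z^{s,x+h\gamma_j}$ avoids the other faces on $[s,t_1]$ for all small $h\ge0$, and $\Lambda^{s,x}_j(t_1)>0$. By \eqref{fix}, on this interval
$$
Z^{s,x+h\gamma_j}=x+X-X(s)+\max\{\Lambda_j^{s,x},h\}\gamma_j .
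$$
Hence $Z^{s,x+h\gamma_j}(t)=Z^{s,x}(t)$ for all small $h$. By \eqref{lip} and dominated convergence, $\gamma_j\cdot DP_{s,t}\phi(x)=0$. The theorem is proved.
\end{proof}

\subsection{$W^{1,2}_p$-estimates}
Let $P^0_{s,t}f(x)=\sE f(x+X(t)-X(s))$, where $f$ is extended by zero outside $\overline\Xi$. For $k\ge1$ and $\tau>0$ we set
$$
\rho(x)=\min_{j\le k}x_j,\qquad w=w_\tau=\rho/\sqrt\tau,\qquad
G_\tau g(x)=\int_\Xi\tau^{-d/2}e^{-|x-y|^2/(N_1\tau)}g(y)\,dy .
$$

\begin{lemma}\label{lemR}
Let $k\ge1$, $q\in(p_0,\infty)$, and $\beta\in(0,1)$. There are $N$ and $N_1$ such that, for any compactly supported Lipschitz function $f$ on $\overline\Xi$ and $\tau=t-s>0$, we have in $\Xi$
\begin{align}
|P_{s,t}f|&\le N(G_\tau|f|^q)^{1/q},\label{R1}\\
|D^2(P_{s,t}-P^0_{s,t})f|&\le N\tau^{-1}w^{-\beta}e^{-w^2/N}(G_\tau|f|^q)^{1/q}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau=1$. By a partition of unity and H\"older's inequality, it is enough to consider $f$ supported in a ball $B_1(y)$ and to prove the estimates with $e^{-|x-y|^2/N}\|f\|_q$ in place of $(G_1|f|^q)^{1/q}$. Then \eqref{R1} follows from \eqref{dens} and \eqref{move}.

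Let $v(s',\cdot)=(P_{s',t}-P^0_{s',t})f$. By \eqref{C11} on the first half of $[s,t]$, \eqref{dens} on the second half, and the corresponding Gaussian bound for $P^0$,
\begin{equation}\label{R3}
|D^2v(s,x)|\le N\|f\|_q .
\end{equation}
Next let $r=\frac12\min\{\rho(x),1\}$ and $(s',\tilde x)\in[s,s+r^2]\times B_r(x)$, so that $t-s'\ge3/4$. The values of $f$ at $Z^{s',\tilde x}(t)$ and at $\tilde x+X(t)-X(s')$ can differ only if the boundary is reached and one of these points lies in $B_1(y)$. This requires
$$
X^*(s',t)\ge\max\{\rho(x)/2,\ (|x-y|-2)/N\}.
$$
We apply \eqref{dens} to both processes with this event, and then use \eqref{move} and \eqref{int}. This gives
\begin{equation}\label{R4}
|D^2v(s,x)|\le N\rho(x)^{-2}e^{-(\rho(x)^2+|x-y|^2)/N}\|f\|_q .
\end{equation}
The product of \eqref{R3} to the power $1-\beta/2$ and \eqref{R4} to the power $\beta/2$ is the desired estimate.
\end{proof}

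\begin{proposition}\label{propW}
Assume \eqref{SC}, and let $p\in(p_0,\infty)$ and $\lambda>0$. For every $f\in L_p(\bR\times\Xi)$ there is a unique $u=\cG f\in\cW_p(\bR\times\Xi)$ with $u_t+a^{ij}D_{ij}u-\lambda u=-f$, and
\begin{equation}\label{estW}
\lambda\|u\|_p+\lambda^{1/2}\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|f\|_p,
\end{equation}
where $N$ is independent of $\lambda$. The operator $\cG$ does not depend on $p$. If $f=0$ for $t>T$, then so is $u$.
\end{proposition}

\begin{proof}
For $k=0$ this is Krylov's theorem in the whole space \cite{Kr07,Kr08}. Let $k\ge1$. Suppose first that $f$ is bounded, compactly supported, and Lipschitz in $x$ uniformly in $t$. Define
\begin{equation}\label{duh}
u(s,x)=\int_0^\infty e^{-\lambda\tau}P_{s,s+\tau}f(s+\tau,\cdot)(x)\,d\tau .
\end{equation}
By Theorem \ref{thmC11}, $u$ has bounded second derivatives and satisfies \eqref{bc} and the equation. Fix $q\in(p_0,p)$. By \eqref{R1} the operators $P_{s,t}$ are uniformly bounded in $L_p$, so that $\lambda\|u\|_p\le N\|f\|_p$.

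Define $u^0$ by \eqref{duh} with $P^0$ in place of $P$. The case $k=0$ gives $\|D^2u^0\|_p\le N\|f\|_p$. To estimate $H=|D^2(u-u^0)|$, let $\sigma=(p-q)/(2q)$. Since $\rho^{-\alpha}\le\sum_j|x_j|^{-\alpha}$, we have $G_\tau w^{-\alpha}\le N$ for $0\le\alpha\le1/2$. Hence H\"older's inequality gives
$$
(G_\tau|f|^q)^{1/q}\le N\big(G_\tau(|f|^pw^\sigma)\big)^{1/p}.
$$
We use this in \eqref{R2} with $\beta=1/(4p)$. Then we apply H\"older's inequality with respect to the measure $w^\beta e^{-w^2/N}d\tau/\tau$, whose total mass is a constant. With $\alpha=(2p-1)\beta<1/2$, we obtain
$$
H^p(s,x)\le N\int_0^\infty w^{-\alpha}e^{-w^2/N}\,G_\tau\big(|f(s+\tau,\cdot)|^pw^\sigma\big)(x)\,\frac{d\tau}\tau .
$$
Since $w(y)\le w(x)+|x-y|/\sqrt\tau$, we have $G_\tau(w^{-\alpha}e^{-w^2/N})\le N'e^{-w^2/N'}$ for some $N'$. By Fubini's theorem,
$$
\|H\|_p^p\le N\int_{\bR\times\Xi}|f(t,y)|^p\int_0^\infty w_\tau(y)^\sigma e^{-w_\tau(y)^2/N'}\,\frac{d\tau}\tau\,dy\,dt\le N\|f\|_p^p .
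$$
The equation and the interpolation inequality now give \eqref{estW}. By density we obtain a solution $\cG f$ satisfying \eqref{estW} for every $f\in L_p$, and the last two assertions follow from \eqref{duh}.

Finally, let $u\in C_0^\infty(\bR\times\overline\Xi)$ satisfy \eqref{bc}. It\^o's formula shows that $u=-\cG(u_t+a^{ij}D_{ij}u-\lambda u)$. By Lemma \ref{lemJ}, this identity extends to all $u\in\cW_p$, which proves uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We keep time reversed and first stay in the wedge $\Xi$. For $x_0\in\overline\Xi$ let $C_r=C_r(t_0,x_0)=(t_0-r^2,t_0+r^2)\times\Xi_r(x_0)$. We denote by $\cM$ the uncentered maximal operator over these cylinders.

\begin{lemma}\label{lemL}
Let $\bar a=\bar a(t)$ satisfy \eqref{ell} and \eqref{SC}, and let $p_0<q<\tilde q<\infty$ and $\lambda>0$. Suppose that $v\in\cW_q(\bR\times\Xi)$ satisfies $v_t+\bar a^{ij}D_{ij}v-\lambda v=0$ in $C_{3r}$. Then, with $V=|D^2v|+\lambda|v|$,
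$$
(V^{\tilde q})_{C_r}^{1/\tilde q}\le N(V^q)^{1/q}_{C_{3r}} .
$$
\end{lemma}

\begin{proof}
Let $r=1$. If $\lambda\ge1$, set $\ell=0$. If $\lambda<1$, the Poincar\'e and trace inequalities give an affine function $\ell(x)$ such that $\gamma_j\cdot D\ell=0$ for the faces meeting $B_2(x_0)$, and
$$
\|v-\ell\|_{W^{1,2}_q(C_3)}\le N\||v_t|+|D^2v|\|_{L_q(C_3)}.
$$
Since $|v_t|\le NV$ in $C_3$, in both cases $\tilde v=v-\ell$ satisfies
$$
\|\tilde v\|_{W^{1,2}_q(C_3)}+\lambda\sup_{C_3}|\ell|\le N\|V\|_{L_q(C_3)} .
$$
For a cut-off function $\eta$ vanishing outside $C_2$ we have $\eta\tilde v\in\cW_q$ and
$$
\big|(\partial_t+\bar a^{ij}D_{ij}-\lambda-1)(\eta\tilde v)\big|\le N\big(\lambda|\ell|+|\tilde v|+|D\tilde v|\big)1_{\operatorname{supp}\eta}.
$$
By the parabolic embedding theorem, the right-hand side is in $L_{q_1}$ if $q_1\in(q,\infty)$ and $1/q-1/q_1<1/(d+2)$. Proposition \ref{propW} then yields
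$$
\|\eta\tilde v\|_{W^{1,2}_{q_1}}+\lambda\|\eta\tilde v\|_{q_1}\le N\|V\|_{L_q(C_3)}.
$$
After finitely many such steps on shrinking cylinders we reach the exponent $\tilde q$.
\end{proof}

The following form of the argument in \cite{CP98} is a special case of \cite[Theorem 3.1 and Section 5]{AM07}, applied to $F^q$.

\begin{lemma}\label{lemAM}
Let $1\le q<p<\tilde q<\infty$, and let $F,G\in L_p(\bR\times\Xi)$ be nonnegative. Suppose that in each cylinder $C=C_r(t_0,x_0)$ we have $F\le F_1+F_2$ with nonnegative $F_1$, $F_2$, and
$$
(F_1^q)_C^{1/q}\le N_0\inf_CG,\qquad(F_2^{\tilde q})_C^{1/\tilde q}\le N_0\inf_C(\cM F^q)^{1/q}+N_0\inf_CG .
$$
Then $\|F\|_p\le N(d,q,p,\tilde q,N_0)\|G\|_p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p_0$ be the largest of the exponents of Section \ref{sec3} over all active sets. The finitely many changes of coordinates leading to \eqref{model} alter $\delta$, $\theta$, and $r_0$ only by bounded factors. We first take $T=\infty$.

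\emph{Step 1: small supports in a wedge.} Let $u\in\cW_p(\bR\times\Xi)$ vanish outside a cylinder of radius $r_1=r_0/N$, and let $f=u_t+a^{ij}D_{ij}u-\lambda u$. Fix $p_0<q<q_1<p<\tilde q$. Given $C_r$, take $\bar a$ from Assumption \ref{as} for the cylinder $C_{3r}$ if $3r\le r_1$, and for the cylinder supporting $u$ otherwise. In both cases
$$
(|a-\bar a|1_{\operatorname{supp}u})_{C_{3r}}\le N\theta .
$$
By Proposition \ref{propW}, there is $u_1\in\cW_q$ with
$$
(\partial_t+\bar a^{ij}D_{ij}-\lambda)u_1=\big(f+(\bar a^{ij}-a^{ij})D_{ij}u\big)1_{C_{3r}} .
$$
Set $u_2=u-u_1$, $F=|D^2u|+\lambda|u|$, $F_i=|D^2u_i|+\lambda|u_i|$, and
$$
G=(\cM|f|^q)^{1/q}+\theta^{1/q-1/q_1}(\cM|D^2u|^{q_1})^{1/q_1}.
$$
By \eqref{estW} and H\"older's inequality, $(F_1^q)^{1/q}_{C_{3r}}\le N\inf_{C_r}G$. Lemma \ref{lemL} applies to $u_2$, and $F_2\le F+F_1$. So the hypotheses of Lemma \ref{lemAM} hold, and
$$
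\|F\|_p\le N\|f\|_p+N\theta^{1/q-1/q_1}\|D^2u\|_p .
$$
For small $\theta$ we obtain \eqref{estW} for $u$.

\emph{Step 2: the a priori estimate.} If $I$ is not active, the infimum over $\overline\Omega$ of $\sum_{i\in I}(\nu_i\cdot x-c_i)$ is positive, because a linear program attains its infimum. Hence, in every ball of a fixed small radius centered in $\overline\Omega$, the set $\Omega$ coincides with the wedge defined by an active set. Cover $\bR\times\overline\Omega$ by small cylinders with bounded overlap, take a cut-off function for each, and normalize. This gives functions $\eta_n$ with $\sum\eta_n^2=1$ which satisfy \eqref{bc}, have uniformly bounded derivatives, and have supports as in Step 1. We apply Step 1 to $\eta_nu$ and sum the $p$th powers. The commutators and the lower-order terms contribute at most $N(\delta,p,\Omega,\gamma,K,r_0)(\|u\|_p+\|Du\|_p)$, which is absorbed for $\lambda\ge\lambda_0$. This proves \eqref{est}.

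\emph{Step 3: solvability.} Let $\cG_n$ be the operator of Proposition \ref{propW} for the Laplacian, transferred to the wedge corresponding to $\eta_n$. The function $u=\sum_n\eta_n\cG_n(\eta_nf)$ belongs to $\cW_p(\bR\times\Omega)$, and
$$
\|u_t+\Delta u-\lambda u+f\|_p\le\tfrac12\|f\|_p
$$
if $\lambda_0$ is large. Thus the heat equation is solvable, and the method of continuity gives solvability for $L$.

Step 3 can also be carried out in the subspaces of functions vanishing for $t>T$. In the original direction of time, this means that the solution vanishes for $t<T$ whenever $f$ does. For finite $T$, existence and \eqref{est} now follow by extending $f$ by zero, and uniqueness follows by extending $u$ evenly across $t=T$. The theorem is proved.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and the corollaries}\label{sec5}

Suppose that the $W^{1,2}_p$-estimate holds for all constant $a$, and let $I$ be an active set of size $n$. Since $\Omega$ is simple, some point lies on exactly the faces in $I$. Use the coordinates \eqref{model} centered at this point, and a matrix which is block diagonal in $(x',x'')$. Apply \eqref{est} to $v(x'/\varepsilon)\chi(t,x'')$ with $\lambda/\varepsilon^2$ in place of $\lambda$, where $\chi$ is smooth with small support. Letting $\varepsilon\to0$, we find that for every positive definite $n\times n$ matrix $a$,
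\begin{equation}\label{blow}
\lambda\|v\|_p+\|D^2v\|_p\le N(a)\|a^{ij}D_{ij}v-\lambda v\|_p
\end{equation}
for all $\lambda>0$ and all compactly supported $v\in W^2_p((0,\infty)^n)$ satisfying \eqref{bc}. By continuity this also holds for $\lambda=0$.

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
Take $n=2$, so that $\gamma_1=(1,R_{21})$ and $\gamma_2=(R_{12},1)$. We use the classical homogeneous solutions in a plane angle \cite{Gr85,VW85}. Let $S$ be a $2\times2$ matrix with $\det S>0$. The map $x\mapsto Sx$ turns the operator with $a=(S^TS)^{-1}$ into the Laplacian. Let $\xi$ be the angle from $Se_1$ to $Se_2$, and $\chi$ the angle from $S\gamma_1$ to $S\gamma_2$. Both lie in $(0,\pi)$. Identify $\bR^2$ with the complex plane, with $Se_1$ on the positive real axis. The function
$$
u(x)=\operatorname{Re}\big(i(Sx)^\mu/(S\gamma_2)\big)
$$
solves $a^{ij}D_{ij}u=0$, and it satisfies \eqref{bc} if $(\mu-1)\xi-\chi$ is a multiple of $\pi$. In particular, we may take $\mu$ to be
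$$
\mu_+=1+\chi/\xi\quad\text{or}\quad\mu_-=1+(\chi-\pi)/\xi .
$$

We claim that $\mu_\pm\ne2-2/p$ for every $S$. Suppose that one of them equals $2-2/p$. Since $p\ne2$, $|D^2u|$ is then comparable to $|x|^{-2/p}$. Take a positive smooth function $g$, homogeneous of degree one in the quadrant, which equals $x_2-R_{21}x_1$ near $\Gamma_1$ and $x_1-R_{12}x_2$ near $\Gamma_2$. Let $\eta=\eta_0(g)$, where $\eta_0\in C_0^\infty(\bR)$ equals one near zero. The functions $v_M(x)=(\eta(x)-\eta(Mx))u(x)$ satisfy \eqref{bc}. As $M\to\infty$, the norms $\|a^{ij}D_{ij}v_M\|_p$ stay bounded by scaling, while $\|D^2v_M\|_p\to\infty$. This contradicts \eqref{blow}.

Let $K_1$ be the open quadrant and $K_2$ the open sector spanned by $\gamma_1$ and $\gamma_2$. We have
$$
-\pi/2<\arg\gamma_1<\pi/2,\qquad0<\arg\gamma_2<\pi,\qquad0<\arg\gamma_2-\arg\gamma_1<\pi .
$$
So $K_1$ and $K_2$ intersect, and their union is a sector of opening less than $\pi$. Let $S$ contract a line through the origin by a factor tending to zero, and fix the orthogonal line. The angle of a sector then tends to $\pi$ if the line passes through its interior, and to $0$ if the line meets its closure only at the origin.

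For a line through $K_1\cap K_2$ we get $\mu_+\to2$ and $\mu_-\to1$. For a line missing both closed sectors we get $\mu_-\to-\infty$. As the set of matrices $S$ is connected, $\mu_-$ takes every value in $(0,1)$. Hence $p>2$. If $R_{21}>0$, the line with argument $\frac12\arg\gamma_1$ passes through $K_1$ and misses $\overline{K_2}$, which gives $\mu_+\to1$. Then $\mu_+$ takes every value in $(1,2)$, contrary to the claim. Thus $R_{21}\le0$, and in the same way $R_{12}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
Suppose that $p<k$, and take $n=k$. Choose $\beta\in(0,1)$ with $(2-\beta)p<k$. We shall construct a nonnegative subsolution which has a strict maximum at the vertex.

With $z=R^{-1}\one$ as before, introduce the coordinates $y_j=(R^{-1}x)_j/z_j$, which are nonnegative in the orthant. Then
$$
\gamma_j\cdot D_x=z_j^{-1}D_{y_j},\qquad\one\cdot D_x=\one\cdot D_y .
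$$
On $\Gamma_j$ we have $z_jy_j=\sum_iA_{ji}z_iy_i$, and therefore
\begin{equation}\label{face}
y_j\le(1-1/z_j)\max_iy_i\quad\text{on }\Gamma_j .
\end{equation}
Let $U_1,\dots,U_k$ be independent random variables with a fixed smooth density supported in $(0,1)$. For small $\varepsilon>0$ set
$$
g(y)=\sE\max_i\big(e^{\varepsilon U_i}y_i\big).
$$
This function is homogeneous of degree one and comparable to $|y|$, and $\one\cdot Dg\ge1$. Near a point $y\ne0$ it depends only on those variables for which $y_i\ge e^{-\varepsilon}\max_jy_j$. In the logarithms of these variables it is a mollification at scale $\varepsilon$ of a Lipschitz function. Hence $g$ is smooth away from the origin, and $|D^2g|\le N/(\varepsilon|y|)$ with $N$ independent of $\varepsilon$. By \eqref{face}, $g$ satisfies \eqref{bc} if $\varepsilon$ is small.

By homogeneity $D^2g\,y=0$. So $(\one\cdot D)^2g=e\cdot D^2g\,e$ with $e=\one-y/\max_jy_j$. Since $|e_i|\le\varepsilon$ for the variables on which $g$ depends, we obtain $|(\one\cdot D)^2g|\le N\varepsilon/g$. Define $a$ by
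$$
L=a^{ij}D_{ij}=(\one\cdot D_x)^2+\varepsilon^2\Delta_x .
$$
Then $|gLg|\le N\varepsilon$ and $a^{ij}D_igD_jg\ge1$. For small $\varepsilon$ it follows that
$$
Lg^\beta=\beta g^{\beta-2}\big(gLg-(1-\beta)a^{ij}D_igD_jg\big)\le-\lambda g^{\beta-2},\qquad\lambda:=\beta(1-\beta)/2 .
$$
The function $v=(1-g^\beta)_+^3$ has compact support, satisfies \eqref{bc}, and belongs to $W^2_p$ by the choice of $\beta$. Moreover,
$$
Lv\ge3\lambda(1-g^\beta)_+^2g^{\beta-2}\ge\lambda v .
$$
Thus $f=Lv-\lambda v$ is a nonnegative function in $L_p$.

Take nonnegative $f_n\in C_0^\infty$ converging to $f$ in $L_p$, and set
$$
v_n=-\int_0^\infty e^{-\lambda t}P_{0,t}f_n\,dt\le0 .
$$
By Theorem \ref{thmC11}, $v_n$ belongs to $C^{1,1}$, satisfies \eqref{bc}, and solves $Lv_n-\lambda v_n=f_n$. By \eqref{move} and Lemma \ref{lemG}, $v_n$ and $Dv_n$ decay exponentially. Apply \eqref{blow} to $v-\eta(\cdot/M)v_n$, where $\eta$ is a cut-off function satisfying \eqref{bc} and equal to one near the origin. Letting $M\to\infty$, we get
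$$
\lambda\|v-v_n\|_p\le N\|f-f_n\|_p\to0 .
$$
Hence $v\le0$, which is false. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A convex polyhedral cone without obtuse dihedral angles has linearly independent normals; this is a theorem of Coxeter \cite{Co34}. So a polytope without obtuse dihedral angles is simple, and its Neumann problem is symmetric and satisfies \eqref{P} and \eqref{M}. For such polytopes the assertion follows from Theorems \ref{thm1} and \ref{thm2} (ii). The proof of Theorem \ref{thm2} (i) uses only a neighborhood of a point lying on exactly two faces. It therefore excludes obtuse dihedral angles for $p\ne2$, whether or not $\Omega$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By the proof of Theorem \ref{thm2} (ii) with $k=3$ and $R=\mathrm{Id}$, there is a constant $3\times3$ matrix for which \eqref{blow} fails for the Neumann problem in the octant. Use this matrix in the variables $(x_1,x_2,x_d)$, multiply the entries $a^{1d}=a^{d1}$ and $a^{2d}=a^{d2}$ by $\operatorname{sign}x_d$, and add the Laplacian in the other variables. The resulting operator commutes with even extension in $x_d$.

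Let $v$ be as in \eqref{blow} and let $\bar v$ be its even extension in the last variable. Suppose that the $W^{1,2}_p$-estimate holds, and apply it to
$$
\bar v(x_1/\varepsilon,x_2/\varepsilon,x_d/\varepsilon)\,\chi(t,x_3,\dots,x_{d-1}),
$$
where $\chi$ is smooth, compactly supported, and vanishes near the other faces. Letting $\varepsilon\to0$ as before, we obtain \eqref{blow} in the octant, a contradiction.
\end{proof}

\end{document}
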